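\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mleq}{\mathcal{M}_{\leq}}
\newcommand{\tX}{\widetilde{X}}

\begin{document}

\title{A Short Proof of Marked Length Spectrum Rigidity\\ for Surface Amalgams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of Wu's theorem that simple, thick negatively curved surface amalgams (two-dimensional P-manifolds) are marked length spectrum rigid. We apply the theorem of Croke and Otal to a closed surface immersed in the amalgam. The resulting isometries of chambers are unique, and this forces them to fit together. The cross ratios, ergodic theory and subgroup separability of the original proof are not needed.
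\end{abstract}

\section{Introduction}

By Mostow rigidity, a closed hyperbolic manifold of dimension at least three can be recovered from its fundamental group. Once the dimension drops to two, or the curvature is allowed to vary, the group no longer singles out a metric, and some geometric data must be recorded along with it. The lengths of closed curves are a natural choice.

\begin{definition}[Marked length spectrum]
Let $(X,g)$ be a compact length space. Its \textit{marked length spectrum} is the function that sends a free homotopy class of loops to the infimum of the $g$-lengths of its members.
\end{definition}

We are concerned with the following branched surfaces, which are the simple two-dimensional P-manifolds of Lafont \cite{Laf}.

\begin{definition}[Surface amalgam]
Take finitely many compact connected surfaces with nonempty boundary, the \textit{chambers}, and a finite disjoint union $Y$ of circles, the \textit{gluing curves}. Attach every boundary circle of every chamber to a gluing curve by a homeomorphism. If the resulting space $X$ is connected, it is a \textit{simple surface amalgam}. It is \textit{thick} if every gluing curve receives at least three boundary circles.
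\end{definition}

Chambers may be nonorientable, and several boundary circles of one chamber may be attached to the same curve. We work with the class $\Mleq$ of piecewise Riemannian metrics of curvature at most $-1$ used in \cite{Wu}, which is recalled in Section \ref{sec:metrics}. Our purpose is to give a new proof of the main theorem of that paper.

\begin{theorem}[Wu]\label{main}
Let $X$ be a simple, thick surface amalgam. If two metrics $g_1,g_2\in\Mleq$ on $X$ have equal marked length spectra, then the identity of $X$ is isotopic to an isometry $\phi:(X,g_1)\to(X,g_2)$.
\end{theorem}

The question of whether the marked length spectrum determines a closed negatively curved manifold was raised by Burns and Katok \cite{BK}. For surfaces it was answered by Otal \cite{Otal} and Croke \cite{Croke}. Their theorem was later extended to nonpositive curvature by Croke, Fathi and Feldman \cite{CFF}, and to metrics with cone points by Hersonsky and Paulin \cite{HP}. In higher dimensions there are the results of Hamenst\"adt \cite{Ham} on locally symmetric metrics and of Guillarmou and Lefeuvre \cite{GL} on nearby metrics. Among branched spaces, Constantine and Lafont \cite{CL} treated certain quotients of Fuchsian buildings.

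Wu's proof of Theorem \ref{main} has two stages. The first assumes that every chamber lies in an embedded closed surface. Ergodicity of the geodesic flow is used to show that the boundary map preserves cross ratios, and cross ratios are used to match Otal's isometries of the various surfaces. The second stage produces immersed closed surfaces and makes them embedded in a finite cover, by cubulating $X$ and invoking the theorems of Wise and Haglund--Wise on virtually special groups.

We take two ideas from \cite{Wu}: the plan of patching isometries of closed surfaces, and the construction of an immersed surface by cyclically regluing two copies of each chamber \cite[Lemma 4.3]{Wu}. What is new is the way the patching is done. A chamber of the universal cover admits \emph{at most one} isometry from $g_1$ to $g_2$ that moves points a bounded distance. This is a variant of the classical fact that a complete simply connected manifold of negative curvature has no nontrivial isometry of bounded displacement. Isometries coming from different surfaces therefore agree on every chamber they share, and the patched map automatically commutes with the deck group. There is then no reason to embed the surfaces or to study the boundary at infinity. As in \cite{Wu}, the theorem of Croke and Otal is an input, but only its statement is used here. No result of \cite{Wu} is assumed.

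\medskip
\noindent\textbf{Outline of the Paper.} Section \ref{sec:prelim} fixes notation and states the standard results that we quote. In Section \ref{sec:base}, we construct the isometry on a single chamber of the universal cover and show that neighboring chambers are compatible. In Section \ref{sec:general}, we assemble the isometry of $X$ and construct the isotopy.

\section{Preliminaries}\label{sec:prelim}

\subsection{The class of metrics $\Mleq$}\label{sec:metrics}

A length metric on $X$ belongs to $\Mleq$ if it arises as follows.
\begin{enumerate}
\item Every chamber carries a smooth Riemannian metric of curvature at most $-1$ with geodesic boundary.
\item The attaching maps are isometries onto the gluing curves.
\item If two distinct boundary circles are attached to the same gluing curve, then sufficiently thin collars of the two together form a smooth Riemannian annulus of curvature at most $-1$.
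\end{enumerate}

Near a point of a gluing curve, $X$ is a union of convex half-disks, one for each attached circle, glued along a common diameter. Such a union is CAT$(-1)$, and the union of any subfamily of the half-disks is isometrically embedded in it \cite[I.5.24, II.11.1]{BH}. Hence $X$ is locally CAT$(-1)$ and its universal cover $\tX$ is CAT$(-1)$ \cite[II.4.1]{BH}. We use the following standard facts.

\begin{enumerate}
\item[(F1)] Geodesic segments in $\tX$ are unique and depend continuously on their endpoints. If $c,c'$ are constant speed geodesics, then $t\mapsto d(c(t),c'(t))$ is convex. Nearest point projection onto a closed convex set is $1$-Lipschitz \cite[II.1.4, II.2.2, II.2.4]{BH}.
\item[(F2)] A geodesic line in $\tX$ that lies in a bounded neighborhood of another geodesic line coincides with it, since otherwise the two would bound a flat strip \cite[II.2.13]{BH}.
\item[(F3)] If $Z$ is a compact connected length space and $Z\to X$ is locally an isometric embedding, then $\pi_1(Z)\to\pi_1(X)$ is injective and every lift $\widetilde Z\to\tX$ is an isometric embedding \cite[II.4.14]{BH}.
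\end{enumerate}

\subsection{The Universal Cover of a Surface Amalgam}

From now on, $X$, $g_1$ and $g_2$ are as in Theorem \ref{main}. Let $\pi:\tX\to X$ be the universal covering, $\Gamma$ its deck group, and $d_i$ the distance on $\tX$ obtained by lifting $g_i$. The marked length spectrum of $g_i$ assigns to the class of $\alpha\in\Gamma$ the number $\inf_x d_i(x,\alpha x)$, so our hypothesis reads
\begin{equation}\label{eq:mls}
\inf_{x\in\tX}d_1(x,\alpha x)=\inf_{x\in\tX}d_2(x,\alpha x)\qquad\text{for all }\alpha\in\Gamma .
\end{equation}

A map $u$ from a subset of $\tX$ to $\tX$ has \textit{bounded displacement} if $\sup_x d_i(x,u(x))<\infty$. This does not depend on $i$, because the identity $(\tX,d_1)\to(\tX,d_2)$ is a quasi-isometry by the \v{S}varc--Milnor Lemma. The property is preserved by composition, by inversion and by conjugation by $\Gamma$. Isometries are always understood to be surjective.

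A \textit{wall} is a component of $\pi^{-1}(Y)$. A \textit{chamber of $\tX$} is the closure of a component of $\tX\setminus\pi^{-1}(Y)$. These chambers form a locally finite cover of $\tX$. By (F3), the following holds for both $d_1$ and $d_2$: each wall is a geodesic line, and each chamber $K$ of $\tX$ is a convex copy of the universal cover of a chamber $C$ of $X$, with $\partial K$ a union of walls.

\begin{lemma}\label{walls}
Every chamber of $\tX$ contains at least two walls. The intersection of two distinct chambers of $\tX$ is empty or a single wall.
\end{lemma}

\begin{proof}
By Gauss--Bonnet, $\chi(C)<0$, so $\pi_1(C)$ is not cyclic. A boundary circle of $C$ therefore has more than one lift to $K$. The intersection of two distinct chambers is a union of walls, and it is connected because it is convex.
\end{proof}

\subsection{Two Theorems about Surfaces}

\begin{theorem}[Otal \cite{Otal}, Croke \cite{Croke}]\label{otal}
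Let $h:S_1\to S_2$ be a homeomorphism between closed, connected, orientable smooth Riemannian surfaces of negative curvature. If $h$ carries the marked length spectrum of $S_1$ to that of $S_2$, then $h$ is homotopic to an isometry.
\end{theorem}

This is usually stated for two metrics on one smooth surface. The form above follows because every homeomorphism of closed surfaces is homotopic to a diffeomorphism.

\begin{theorem}[Baer, Epstein \cite{Eps}; see {\cite[Theorem 1.2(1)]{Bol}}]\label{epstein}
Let $C$ be a compact connected surface, orientable or not, with $\chi(C)<0$. A homeomorphism of $C$ that is homotopic to the identity relative to $\partial C$ is isotopic to the identity relative to $\partial C$.
\end{theorem}

\section{The Base Case: A Single Chamber}\label{sec:base}

The goal of this section is the following proposition.

\begin{proposition}\label{chamber}
For every chamber $K$ of $\tX$, there is exactly one isometry $F_K:(K,d_1)\to(K,d_2)$ of bounded displacement. It maps each wall of $K$ onto itself. If two chambers $K$ and $K'$ share a wall $L$, then $F_K=F_{K'}$ on $L$.
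\end{proposition}

We first place the chambers inside planes that cover closed surfaces, where Theorem \ref{otal} supplies isometries. We then prove uniqueness, from which the compatibility along walls follows.

\subsection{Apartments and their isometries}

The following is the construction in \cite[Lemma 4.3]{Wu}, with the orientation cover in place of two identical copies so that the outcome is orientable.

Orient the gluing curves. Let $\Sigma$ be the disjoint union of the chambers of $X$, and let $\widehat\Sigma\to\Sigma$ be its orientation double cover, with the canonical orientation. Each boundary circle $b$ of $\Sigma$ has an orientable collar and hence two lifts, which are exchanged by the orientation-reversing deck involution. Call $b^+$ the lift whose boundary orientation agrees with the orientation of the gluing curve, and call the other one $b^-$.

For each gluing curve $\gamma$, list the circles attached to it as $b_1,\dots,b_n$, with indices modulo $n$. For every $k$,
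\[
\text{glue } b_k^+ \text{ to } b_{k+1}^-
\]
by identifying points that have the same image in $\gamma$. Each boundary circle of $\widehat\Sigma$ is used once, and each gluing reverses boundary orientations. We obtain a closed oriented surface $N$, possibly disconnected, and a map $p:N\to X$.

Since $b_k\neq b_{k+1}$, the map $p$ sends a neighborhood of the circle $b_k^+=b_{k+1}^-$ homeomorphically onto an annulus as in condition (3) of Section \ref{sec:metrics}. Thus, for $i=1,2$, the pullback $p^*g_i$ is a smooth negatively curved metric on $N$, for a smooth structure that may depend on $i$, and $p$ is locally an isometric embedding.

\begin{definition}[Apartment]
An \textit{apartment} is the image of a lift $\widetilde S\to\tX$ of $p|_S$, where $S$ is a component of $N$.
\end{definition}

By (F3), such a lift is an isometric embedding for both metrics, so an apartment is closed and convex for both. It is a union of chambers of $\tX$, because $\widehat\Sigma\to\Sigma$ is a covering.

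\begin{lemma}\label{chain}
The chambers containing a given wall $L$ can be listed as $K_1,\dots,K_n$ so that each union $K_k\cup K_{k+1}$ lies in an apartment. In particular, every chamber of $\tX$ lies in an apartment.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_n$ be the circles attached to $\pi(L)$, and fix $x\in L$. Near $x$, the space $\tX$ consists of $n$ half-disks, the $k$th of which lies over a collar of $b_k$. Let $K_k$ be the chamber containing the $k$th half-disk. The circle $b_k^+=b_{k+1}^-$ lies in a component $S$ of $N$ and contains a point $y$ with $p(y)=\pi(x)$. Choose a lift $\widetilde S\to\tX$ that sends a preimage of $y$ to $x$. Its image meets the interiors of $K_k$ and $K_{k+1}$, so it contains both.
\end{proof}

\begin{lemma}\label{exist}
For every apartment $A$, there is an isometry $F_A:(A,d_1)\to(A,d_2)$ of bounded displacement that maps each wall and each chamber in $A$ onto itself.
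\end{lemma}

\begin{proof}
Identify $A$ with $\widetilde S$, and the deck group of $\widetilde S\to S$ with a subgroup $H\leq\Gamma$. The $d_i$-nearest point projection onto $A$ is $1$-Lipschitz and commutes with $H$. Therefore
\[
\inf_{x\in A}d_i(x,\alpha x)=\inf_{x\in\tX}d_i(x,\alpha x)\qquad\text{for all }\alpha\in H .
\]
By \eqref{eq:mls}, the metrics $p^*g_1$ and $p^*g_2$ on $S$ have the same marked length spectrum. Theorem \ref{otal} gives a homotopy from the identity of $S$ to an isometry $(S,p^*g_1)\to(S,p^*g_2)$. Lift this homotopy, starting at the identity of $A$. It ends at an isometry $F_A:(A,d_1)\to(A,d_2)$ that commutes with $H$. As $A/H=S$ is compact, $F_A$ has bounded displacement.

A wall $L\subset A$ is a geodesic line for both metrics. Hence $L$ and $F_A(L)$ are $d_2$-geodesic lines at finite Hausdorff distance, and $F_A(L)=L$ by (F2). It follows that $F_A$ permutes the chambers in $A$, and that a chamber $K$ has the same walls as $F_A(K)$. By Lemma \ref{walls}, $F_A(K)=K$.
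\end{proof}

\subsection{Proof of Proposition \ref{chamber}}

\begin{lemma}\label{unique}
Let $K$ be a chamber of $\tX$. An isometry $u$ of $(K,d_1)$ with bounded displacement is the identity.
\end{lemma}

\begin{proof}
By (F2), $u$ maps each wall $L$ of $K$ onto itself. It acts on $L$ as a translation, since a reflection has unbounded displacement. Let $L'$ be another wall of $K$. The continuous function $d_1(\cdot,L')$ on $L$ is $u$-invariant. It is unbounded by (F2), so it is not periodic, and the translation is trivial. Thus $u$ fixes $\partial K$ pointwise.

Now let $x$ be an interior point of $K$. Join a point of $\partial K$ to $x$ by a geodesic, and prolong it beyond $x$ until it reaches $\partial K$, or forever if it never does. Along this geodesic, the function $z\mapsto d_1(z,u(z))$ is nonnegative, convex by (F1), and zero at the initial point. Either it is also zero at the terminal point, or it is bounded on a ray. In both cases it vanishes identically, so $u(x)=x$.
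\end{proof}

\begin{proof}[Proof of Proposition \ref{chamber}]
By Lemma \ref{chain}, $K$ lies in an apartment $A$. By Lemma \ref{exist}, $F_K:=F_A|_K$ is an isometry $(K,d_1)\to(K,d_2)$ of bounded displacement that preserves each wall of $K$. If $F$ is any isometry $(K,d_1)\to(K,d_2)$ of bounded displacement, then $F_K^{-1}\circ F$ is the identity by Lemma \ref{unique}. This proves uniqueness, and shows that $F_K=F_A|_K$ for \emph{every} apartment $A$ containing $K$.

Given a wall $L$, list the chambers containing it as in Lemma \ref{chain}. For each $k$, the maps $F_{K_k}$ and $F_{K_{k+1}}$ are restrictions of a single map $F_A$, so they agree on $L$. Hence $F_{K_1},\dots,F_{K_n}$ all agree on $L$.
\end{proof}

\section{The General Case}\label{sec:general}

Proposition \ref{chamber} will give the isometry at once. To see that it is isotopic to the identity, we need one topological lemma.

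\begin{lemma}\label{isotopy}
Let $\Phi$ be a homeomorphism of $\tX$ that commutes with $\Gamma$ and maps each wall and each chamber onto itself. Then the induced homeomorphism $\phi$ of $X$ is isotopic to the identity.
\end{lemma}

\begin{proof}
We first deal with the gluing curves. Identify each wall with $\mathbb R$ by $d_1$-arclength. Since $X$ is compact, $\Phi$ has bounded displacement, so it is increasing on each wall. The maps
\[
h_t(y)=(1-t)y+t\Phi(y),\qquad 0\leq t\leq 1,
\]
are thus homeomorphisms of each wall. They do not depend on the choice of arclength coordinate, so they commute with $\Gamma$ and descend to an isotopy $\bar h_t$ of $Y$.

Choose disjoint collars $b\times[0,1]$ of the boundary circles of $\Sigma$, identifying $b=b\times\{0\}$ with its gluing curve. Define an isotopy $\psi_t$ of $X$ by $\psi_t(y,s)=(\bar h_{(1-s)t}(y),s)$ on the collars, and by the identity elsewhere. Let $\Psi_t$ be its lift with $\Psi_0=\mathrm{id}$. Each $\Psi_t$ commutes with $\Gamma$, preserves every chamber, and equals $h_t$ on the walls. Hence $\Theta=\Psi_1^{-1}\circ\Phi$ commutes with $\Gamma$, preserves every chamber, and fixes the walls pointwise.

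Move each $x\in\tX$ at constant speed along the $d_1$-geodesic from $x$ to $\Theta(x)$. This is a $\Gamma$-equivariant homotopy from the identity to $\Theta$. It is stationary on the walls, and it keeps each chamber inside itself by convexity. So on every chamber $C$ of $X$, the map $\theta=\psi_1^{-1}\circ\phi$ induces a homeomorphism homotopic to the identity relative to $\partial C$. Theorem \ref{epstein} replaces these homotopies by isotopies relative to $\partial C$, which combine into an isotopy $\theta_t$ of $X$ from the identity to $\theta$. Then $\psi_t\circ\theta_t$ is an isotopy from the identity to $\phi$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
By Lemma \ref{walls} and Proposition \ref{chamber}, the maps $F_K$ agree wherever their domains overlap, and so do their inverses. They define a bijection $\Phi$ of $\tX$ that preserves each wall and each chamber.

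A $d_1$-geodesic segment meets finitely many chambers, each in a subsegment, so it can be cut into finitely many pieces that each lie in one chamber. The triangle inequality gives $d_2(\Phi(x),\Phi(y))\leq d_1(x,y)$ for all $x,y\in\tX$. The same argument applies to $\Phi^{-1}$, so $\Phi:(\tX,d_1)\to(\tX,d_2)$ is an isometry.

For $\alpha\in\Gamma$ and a chamber $K$, the map $\alpha^{-1}\circ F_{\alpha K}\circ\alpha$ is an isometry $(K,d_1)\to(K,d_2)$ of bounded displacement. By uniqueness it equals $F_K$. Hence $\Phi$ commutes with $\Gamma$ and descends to an isometry $\phi:(X,g_1)\to(X,g_2)$, which is isotopic to the identity by Lemma \ref{isotopy}.
\end{proof}

\begin{remark}
Thickness was used only to ensure that $b_k\neq b_{k+1}$, so two boundary circles at each gluing curve suffice, provided both metrics are defined using the same chambers. Also, the two length spectra were compared only on loops that come from $N$.
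\end{remark}

\begin{remark}
Wu observes in \cite[Section 2.1]{Wu} that one may allow finitely many cone points of angle greater than $2\pi$ inside the chambers, by quoting \cite[Theorem C]{HP} in place of Theorem \ref{otal}. The same substitution works in our proof. The chambers still have negative Euler characteristic, and the geodesic in Lemma \ref{unique} can be prolonged through such points.
\end{remark}

\end{document}
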